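# Interruptible perfect sampling without coalescence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fill, Machida, Murdoch and Rosenthal proved that a Markov chain yields an interruptible perfect sampler if its trajectories from all starting states can be seen to coalesce. We show that this requirement can be replaced by either of the two classical certificates of rapid mixing: a contracting coupling of two trajectories, or canonical paths with an explicit encoding together with randomized approximate counting. The first result does not need uniform ergodicity. The second gives a worst-case polynomial-time algorithm that, on any bipartite graph with a perfect matching, returns every perfect matching with exactly the same probability and reports failure with exponentially small probability. We also prove that rapid mixing alone does not suffice in the black-box model.

## 1. Introduction

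An **exact trial** for a distribution π is a randomized procedure with a deterministic cost bound T. It returns a state or the failure symbol ⊥, and satisfies

$$\Pr(\text{output}\in B)=p\,\pi(B)\quad\text{for every measurable set of states }B.$$

We call p its success probability. If each trial is padded to cost exactly T and trials are repeated until one succeeds, we get an **interruptible** perfect sampler: the output has law π and is independent of the total cost, whose mean is T/p. Conversely, stopping an interruptible sampler of mean cost at most T at time 2T gives an exact trial with p ≥ 1/2. So the two notions are equivalent up to constants.

### 1.1 Previous results

**Coalescence.** Fill [1] constructed exact trials for monotone chains. The main theorem of Fill, Machida, Murdoch and Rosenthal (FMMR) [2] extends this to general chains. Their algorithm runs the reversed chain from $X_t$ to $X_0$, imputes the forward randomness, and returns $X_0$ if the forward trajectories from all states have met.

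This requires uniform ergodicity [2, Remark 6.9(a)]. On a large space it also requires a way to detect coalescence, such as a bounding chain [3]. For q-colourings of graphs of maximum degree Δ, contractive bounding chains have threshold q = 2.5Δ [4]. Other interruptible methods, such as [5, 6], use special structure or weak dependence.

**Deterministic counting.** Jerrum, Valiant and Vazirani [7] obtain exact trials from *deterministic* approximate counting. The best relevant counting results I know are the following.

- For colourings, one can go slightly below q = 11Δ/6 in time $n^{f(q,\Delta)}$ [8]. Polynomial time for unbounded degree is known for q ≥ (2+δ)Δ [9].
- For matchings in arbitrary graphs, the time is quasipolynomial [9].
- For the permanent, polynomial time gives only a subexponential approximation factor [10]. Exact trials for perfect matchings are known for special classes, such as dense nearly regular bipartite graphs [11].

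**Expected time.** Göbel, Liu, Manurangsi and Pappik [12] turn rapid mixing into perfect sampling in *expected* polynomial time, including for bipartite perfect matchings. Their samplers call an exponential-time routine with small probability, so they do not provide exact trials of polynomial cost.

### 1.2 New results

Let K be a Markov kernel on a standard Borel space, with stationary law π and time reversal $\widetilde K$. Let

$$\bar K(x,y;dx',dy')=K(x,dx')\,M_{xy}(x',dy')$$

be a coupling kernel, meaning that its second marginal is $K(y,\cdot)$. Fix a state o, and two probability laws hπ and gπ from which we can sample. We make two assumptions.

**(D)** There are ρ ∈ (0,1) and a finite measurable function V such that $V(x,x)=0$, $V(x,y)\ge1$ for $x\ne y$, and $\bar KV\le\rho V$.

**(H)** There is a constant H > 0 such that $V(x,o)\,h(y)\le H\,g(x)$ for all x, y.

For $x\neq y$, define the substochastic kernel

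$$Q(x,y;dx',dy')=\bar K(x,y;dx',dy')\,\frac{V(x',y')}{\rho V(x,y)}.$$

We assume that we can simulate $\widetilde K$, M and Q, and evaluate V and $h(y)/g(x)$. This ratio does not involve the normalizing constant of π.

**Theorem 1 (two trajectories suffice).** *Assume (D) and (H), and let $\delta=H\rho^t<1$. There is an exact trial for π that follows two trajectories of length t and has success probability at least $(1-\delta)/(1+\delta)$.*

The cost is logarithmic in H, so H may be exponentially large.

The second theorem needs no coupling. Write $[k]=\{0,\dots,k-1\}$. Consider a family of instances, each specifying a polynomial-time computable weight function

$$w:\{0,1\}^m\to\{0,1,\dots,2^b\},$$

where m ≥ 1 and b are polynomially bounded. Suppose $\Omega=\{x:w(x)>0\}$ is nonempty, and put $Z=\sum_xw(x)$ and $\pi=w/Z$. We make two assumptions.

**(C)** There is a fully polynomial *randomized* approximation scheme (FPRAS) for $Z(u)$, the total weight of the strings with a given prefix u.

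**(P)** There are known polynomially bounded integers L, R and deterministic polynomial-time algorithms that do the following.

1. For $z\in\Omega$, list a set of neighbours $\Gamma(z)\subseteq\Omega$.
2. For distinct $x,y\in\Omega$, produce a path $x=z_0,\dots,z_\ell=y$ with $z_{r+1}\in\Gamma(z_r)$. For each $r<\ell$, also produce $\eta_r\in\Omega$ and a label $a_r\in[L]$ with
$$w(x)w(y)\le R\,w(z_r)w(\eta_r).$$
3. Recover $(x,y)$ from any one of the triples $(z_r,\eta_r,a_r)$.

Condition (P) is the canonical-path argument of Jerrum and Sinclair [13], with the encoding required to be computable.

A **ticket** is a pair $(x,i)$ with $i\in[w(x)]$. The first coordinate of a uniformly random ticket has law π.

**Theorem 2 (canonical paths suffice).** *Assume (C) and (P). There is an algorithm, using fair bits and worst-case polynomial time, that returns every ticket with the same probability and otherwise returns ⊥. Its success probability is at least 1/32.*

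**Theorem 3 (applications).** *There are exact trials of polynomial cost, with success probability bounded below by an absolute constant, for:*

*(a) permutations σ with probability proportional to $\prod_iA_{i\sigma(i)}$, for any nonnegative integer matrix A with positive permanent, and in particular uniform perfect matchings of any bipartite graph that has one;*

*(b) uniform subgraphs of a bipartite graph with any feasible prescribed degrees, and in particular 0/1 matrices with given row and column sums;*

*(c) matchings x of any graph with probability proportional to $\lambda^{|x|}$, for fixed rational λ > 0;*

*(d) uniform proper q-colourings of any n-vertex graph with q > 11Δ/6, at cost polynomial in n and q.*

*Parts (a)–(c) use fair bits and count bit operations. In (d), a draw from an explicit rational distribution counts as one operation.*

To my knowledge, no polynomial-time interruptible sampler was known for any of (a)–(d) in this generality. Returning the first success among O(n) trials reduces the failure probability to $2^{-n}$.

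**Theorem 4 (mixing alone does not suffice).** *For each n ≥ 4 there is a family of symmetric chains, given by an oracle, on $2n^2$ states with $O(\log n)$-bit names, such that:*

- *every chain has mixing time O(1);*
- *transition probabilities, forward steps, reversed steps and imputation each cost O(1) queries;*
- *perfect sampling is possible with at most two expected queries;*
- *every interruptible perfect sampler for the family has expected cost greater than n/8 on some member, when each query costs at least one.*

Crank and Fill [14] proved a different impossibility result, for algorithms that passively observe one trajectory.

**Scope.** Theorem 1 needs known bounds ρ and H, whereas FMMR needs no quantitative information when coalescence can be detected. The polynomials in Theorems 2 and 3(a)–(c) are large and have not been optimized. Perfect matchings in general nonbipartite graphs are not covered.

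## 2. Two trajectories

We run the FMMR procedure but compare with just one trajectory, started at o. This produces a bias. A second branch supplies exactly the missing mass by importance sampling.

**Main branch**, chosen with probability $1/(1+\delta)$.

1. Draw $X_t\sim h\pi$ and run $\widetilde K$ to obtain $X_{t-1},\dots,X_0$.
2. Put $Y_0=o$. For $s=1,\dots,t$, draw $Y_s\sim M_{X_{s-1}Y_{s-1}}(X_s,\cdot)$.
3. Return $X_0$ if $Y_t=X_t$. Otherwise fail.

**Repair branch**, chosen with probability $\delta/(1+\delta)$.

1. Draw $X_0\sim g\pi$ and put $Y_0=o$. Fail if $X_0=o$.
2. Run Q for t steps from $(X_0,Y_0)$. Fail if the process is killed.
3. Return $X_0$ with probability
$$\frac{V(X_0,o)\,h(Y_t)}{H\,g(X_0)\,V(X_t,Y_t)}.\tag{1}$$
Otherwise fail.

The kernel Q puts no mass on the diagonal, so $V(X_t,Y_t)\ge1$ in (1). By (H), the expression (1) is at most 1.

### Proof of Theorem 1

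Let $E_x$ denote expectation for the $\bar K$-chain started at $(x,o)$. By (D), the diagonal is absorbing for this chain.

In the main branch, repeated use of $\pi(dy)\widetilde K(y,dx)=\pi(dx)K(x,dy)$ shows that $(X_0,\dots,X_t)$ has law

$$h(x_t)\,\pi(dx_0)\prod_{s=1}^tK(x_{s-1},dx_s).$$

Multiplying by the kernels M turns each factor K into $\bar K$. So the output of this branch has subprobability law

$$\pi(dx)\,E_x[h(X_t);X_t=Y_t]=\pi(dx)\,E_x[h(Y_t);X_t=Y_t].\tag{2}$$

In the repair branch, let $x\ne o$. The density of a surviving Q-path with respect to the $\bar K$-path law telescopes to $V(X_t,Y_t)/(\rho^tV(x,o))$. Multiplying by $g(x)\pi(dx)$ and by (1) gives the output law

$$\delta^{-1}\pi(dx)\,E_x[h(Y_t);X_t\ne Y_t].\tag{3}$$

This formula also holds at $x=o$, where it vanishes.

Under $E_x$, the process Y is a K-chain started at o, whatever x is. Mixing (2) and (3) with the branch probabilities therefore gives

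$$\frac{K^th(o)}{1+\delta}\,\pi(dx).$$

Thus the trial is exact.

By stationarity, $\int\pi(dx)E_xh(X_t)=1$. Also $\Pr_x(X_t\neq Y_t)\le\rho^tV(x,o)$ by (D). Hence

$$|K^th(o)-1|\le\int\pi(dx)\,\rho^t\,V(x,o)\sup h\le H\rho^t\int g\,d\pi=\delta.$$

This gives the bound on the success probability. ∎

### Uniform ergodicity is not needed

Consider the walk on $\{0,1,2,\dots\}$ that moves up with probability 1/5 and down with probability 4/5, holding instead of moving down at 0. Its stationary law is $\pi(x)=\frac34 4^{-x}$. States more than 2t apart cannot meet in t steps, so FMMR never accepts, whatever transition rule is used.

Couple two copies by using the same direction at each step. Then (D) holds with $V(x,y)=|2^x-2^y|$ and ρ = 4/5. Condition (H) holds with $o=0$, $h\pi=\delta_0$, $(g\pi)(x)=2^{-x-1}$ and H = 2. So Theorem 1 applies.

### Proof of Theorem 3(d)

Assume Δ ≥ 1, since the other case is trivial. We use the following properties of Vigoda's flip dynamics [15].

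- It is defined on all assignments of q colours to the vertices.
- It preserves proper colourings and is symmetric on them.
- Each row of its transition matrix has at most nq+1 nonzero entries, which are explicit rationals.
- Two assignments differing at one vertex can be coupled so that their expected Hamming distance after one step is at most
$$\rho=1-\frac{q-11\Delta/6}{nq}.$$

Let V be Hamming distance. By path coupling [16], any two proper colourings x, y have a one-step coupling with expected distance at most $\rho V(x,y)$. Define $\bar K(x,y;\cdot)$ by solving the transportation linear program between their two rows with a fixed deterministic algorithm. Then (D) holds, and the rows of $\widetilde K=K$, M and Q are computable in polynomial time.

For both hπ and gπ, colour the vertices in a fixed order, choosing each colour uniformly among those not used by earlier neighbours. Every proper colouring gets a computable probability between $q^{-n}$ and $(q-\Delta)^{-n}$. Since $q/(q-\Delta)<11/5$, condition (H) holds with $H=n(11/5)^n$ and any proper colouring o.

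We get δ ≤ 1/3, and so success probability at least 1/2, with

$$t=O\!\left(\frac{n^2q}{q-11\Delta/6}\right).$$

The denominator is at least 1/6, because q and Δ are integers. ∎

## 3. Proof of Theorem 2

Approximate counting gives a sampler that is exactly uniform on some set of tickets. With probability at least 1/2 this set contains every ticket, but we have no way to check that it does. We use canonical paths to reach any missed tickets, and we give them exactly the right probability. Exactness will hold even if all the counting estimates are wrong.

Round L and R up to powers of two, and put Λ = LR.

### 3.1 A sampler that may miss tickets

This subsection adapts the sequential sampler of [7].

Put $\theta=1+1/(2m+2)$. By (C), rescaling and taking medians, we can compute a nonnegative rational $\hat Z(u)$ such that

$$Z(u)\le\hat Z(u)\le\theta Z(u)\tag{4}$$

except with probability $2^{-m-2}$. As usual, this computation may be taken to use fair bits and worst-case polynomial time.

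Choose its random string once, and use that same string for every prefix u (Adleman's device). Then $\hat Z$ is a deterministic polynomial-time function. There are fewer than $2^{m+1}$ prefixes, so with probability at least 1/2, (4) holds for all of them. Call the string *accurate* in that case. From now on the string is fixed and need not be accurate.

Define integers

$$U(u)=\lfloor\theta^{m-|u|}\hat Z(u)\rfloor\quad(|u|<m),\qquad U(x)=w(x)\quad(|x|=m).$$

Call a proper prefix u *consistent* if $U(u0)+U(u1)\le U(u)$. Let S be the set of $x\in\Omega$ all of whose proper prefixes are consistent. Membership in S is decidable in polynomial time. A ticket $(x,i)$ is *good* if $x\in S$, and *bad* otherwise.

Let W be the least power of two that is at least $\max(1,U(\varnothing))$.

**Lemma 5.** *There is a polynomial-time procedure Draw that returns each good ticket with probability exactly 1/W and otherwise fails. If the string is accurate, then $S=\Omega$ and $W\le4Z$.*

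*Proof.* Choose i uniformly in [W], and fail if $i\ge U(\varnothing)$. Start at the empty prefix. At a proper prefix u, fail if u is inconsistent. Otherwise:

- if $i<U(u0)$, move to u0;
- if $U(u0)\le i<U(u0)+U(u1)$, subtract $U(u0)$ from i and move to u1;
- in the remaining case, fail.

At a full string x, return $(x,i)$.

At every prefix u reached we have $i\in[U(u)]$, so only good tickets are returned. Conversely, start from a good ticket and undo the subtractions. Consistency keeps the integer in $[U(u)]$ at every ancestor u. So the ticket arises from exactly one initial integer.

If the string is accurate, then $U(v)\le\theta^{m-|v|+1}Z(v)$ for every v. Hence

$$U(u0)+U(u1)\le\theta^{m-|u|}Z(u)\le\theta^{m-|u|}\hat Z(u).$$

The left side is an integer, so u is consistent. Finally, $U(\varnothing)\le\theta^{m+1}Z<2Z$, which gives $W\le4Z$. ∎

### 3.2 An injection through the boundary

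Let $\mathcal T$ be the set of all tickets and $\mathcal G$ the set of good tickets. Let $\mathcal B\subseteq\mathcal G$ consist of the tickets $(z,i)$ with $z\in S$ and $\Gamma(z)\not\subseteq S$. Membership in $\mathcal B$ is decidable in polynomial time.

**Lemma 6.** *There is a polynomial-time computable injection*

$$\Phi:\mathcal G\times(\mathcal T\setminus\mathcal G)\longrightarrow\mathcal B\times\mathcal T\times[\Lambda].$$

*In polynomial time one can decide whether a triple is in its image and, if so, find the preimage.*

*Proof.* Take a good ticket $(x,i)$ and a bad ticket $(y,j)$. On the path from x to y, let z be the state just before the first exit from S. Let η and a be the state and label attached to this position by (P). The integer $e=i\,w(y)+j$ is less than $R\,w(z)w(\eta)$. It therefore has a unique expression

$$e=(c\,w(z)+i')\,w(\eta)+j',\qquad c\in[R],\ i'\in[w(z)],\ j'\in[w(\eta)].$$

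Map the pair of tickets to $((z,i'),(\eta,j'),aR+c)$.

From this triple we recover a, c and e, then $(x,y)$ by (P), and then $(i,j)$. To test an arbitrary triple, run this recovery with its polynomial time limit, check that the result is in the domain, and apply Φ to it. ∎

### 3.3 The algorithm

Put $k=m+b$ and $N=2k\Lambda$. Define

$$\alpha_j=\frac{\Lambda^j}{\binom{N+j-1}{j}}\quad(0\le j<k),\qquad
\alpha_k=\frac{2^k}{W}\cdot\frac{\Lambda^k}{\binom{N+k-1}{k}}.$$

For $j\le k$ we have $\binom{N+j-1}{j}\ge(N/k)^j=(2\Lambda)^j$. Hence every $\alpha_j$ is at most 1.

Let D be a common denominator of the $\alpha_j$ with polynomially many bits. Put $\kappa=D/2^{\lceil\log_2D\rceil}\in(1/2,1]$. A coin of bias $\kappa\alpha_j$ can be tossed with $\lceil\log_2D\rceil$ fair bits.

The trial is as follows.

1. Call Draw $16(N+k)$ times. Fail unless at least N+k calls succeed. Keep the first N+k tickets, in order.
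2. Scan this list up to its Nth ticket outside $\mathcal B$, and fail if there is no such ticket. Let $\zeta_1,\dots,\zeta_J$ be the tickets in $\mathcal B$ met before it. Thus $J\le k$.
3. If $J<k$, obtain a ticket τ from a new call of Draw, failing if that call fails. If $J=k$, choose τ uniformly in $\{0,1\}^m\times[2^b]$, failing if it is not a ticket.
4. For $r=1,\dots,J$, choose a uniformly in [Λ]. If $(\zeta_r,\tau,a)=\Phi(\xi,\tau')$ for some $(\xi,\tau')$, replace τ by τ′. Otherwise fail.
5. Return τ with probability $\kappa\alpha_J$. Otherwise fail.

Every step uses fair bits and worst-case polynomial time.

### 3.4 Exactness

If $\mathcal G$ is empty, every ticket is returned with probability zero. Otherwise put $s=|\mathcal G|$ and $\beta=|\mathcal B|/s$, and let $c_0$ be the probability of passing step 1.

**Lemma 7.** *Every ticket, good or bad, is returned with probability $\kappa c_0(1-\beta)^N/W$.*

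*Proof.* Given that step 1 is passed, the list consists of independent uniform elements of $\mathcal G$. Fix $j\le k$ and a sequence in $\mathcal B^j$. The conditional probability that step 2 produces $J=j$ and this sequence is

$$\binom{N+j-1}{j}(1-\beta)^Ns^{-j}.$$

Indeed, the Nth ticket outside $\mathcal B$ must be in position N+j, and the given sequence may occupy any j of the earlier positions.

A *history of length j* consists of such a sequence, an initial ticket in step 3, and j labels for step 4, such that step 4 does not fail. The initial ticket is good if $j<k$, and is arbitrary if $j=k$. It is chosen with probability $1/W$ in the first case and $2^{-k}$ in the second. The labels have probability $\Lambda^{-j}$.

By the definition of $\alpha_j$, in both cases the probability that a given history occurs and is accepted in step 5 is

$$\frac{\kappa c_0(1-\beta)^N}{W}\,s^{-j}.\tag{5}$$

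Fix a ticket $\tau_0$, and let $n_j$ be the number of histories of length j that end at $\tau_0$. By (5), it suffices to prove

$$\sum_{j=0}^kn_js^{-j}=1.\tag{6}$$

Consider the following process, which is used only in the analysis. Let $\xi_1,\xi_2,\dots$ be independent uniform good tickets. As long as $\tau_{r-1}$ is bad and $r\le k$, define

$$(\zeta'_r,\tau_r,a'_r)=\Phi(\xi_r,\tau_{r-1}).$$

The process stops at the first j for which $\tau_j$ is good or $j=k$.

Suppose it stops at j with inputs $(\xi_1,\dots,\xi_j)$. Then the sequence $(\zeta'_j,\dots,\zeta'_1)$, the initial ticket $\tau_j$ and the labels $(a'_j,\dots,a'_1)$ form a history that ends at $\tau_0$.

Conversely, take a history of length j that ends at $\tau_0$, and list in reverse order the tickets ξ found in step 4. Every ticket τ′ found in step 4 is bad, and the initial ticket is good if $j<k$. So on these inputs the process retraces the history and stops exactly at j.

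The two constructions are inverse to each other, because Φ is injective. Therefore $n_js^{-j}$ is the probability that the process stops at j. It always stops by time k, which proves (6). ∎

Lemma 7 holds for every fixed random string. Averaging over the string, all tickets still have the same probability.

If the string is accurate, then β = 0 and Draw succeeds with probability $Z/W\ge1/4$. The number of successes in step 1 is then binomial with mean $\mu\ge4(N+k)\ge12$. Chebyshev's inequality gives $1-c_0\le16/(9\mu)<1/2$. The trial thus succeeds with probability $\kappa c_0Z/W\ge1/16$.

The string is accurate with probability at least 1/2, so the overall success probability is at least 1/32. This proves Theorem 2. ∎

Iterating an injection that saves information at each step is in the spirit of Moser's entropy compression. Correcting a good approximate sampler by a rare event is also the idea of [12]. The new point is that here the correction itself takes polynomial time.

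## 4. Matchings: proof of Theorem 3(a)–(c)

Encode a matching by the indicator vector of its edges.

### 4.1 The paths

The next lemma is a variant of the Jerrum–Sinclair encoding [13].

**Lemma 8.** *Condition (P) holds for:*

*(i) all matchings of a graph, with weights proportional to $\lambda^{|x|}$ for fixed rational λ > 0;*

*(ii) perfect matchings of $K_{n,n}$, weighted by products of positive integer edge weights whose largest-to-smallest ratio is at most $18n^2$.*

*Proof.* The components of the symmetric difference $x\oplus y$ are paths and cycles. List its edges as $e_1,\dots,e_\ell$, one component at a time and consecutively along each component. Use a rule that depends only on the set $x\oplus y$. Put $P_r=\{e_1,\dots,e_r\}$.

Call a vertex *split* if it meets both $P_r$ and $(x\oplus y)\setminus P_r$. At most two vertices are split, and each meets exactly one edge of $P_r$. Let $F_r$ be the set of these edges, so $|F_r|\le2$. Define

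$$z_r=(x\oplus P_r)\setminus F_r,\qquad\eta_r=(y\oplus P_r)\setminus F_r.$$

Both are matchings. At a vertex that is not split, each of $x\oplus P_r$ and $y\oplus P_r$ agrees with x or with y. At a split vertex, only one edge of $x\cup y$ remains after $F_r$ is deleted.

We have $z_0=x$, $z_\ell=y$ and $|z_r\oplus z_{r+1}|\le5$. The multiset union of $z_r$ and $\eta_r$ is that of x and y with $F_r$ removed.

Let the label record r, the edges of $F_r$, and which of them belong to $x\oplus P_r$. There are polynomially many labels. From $z_r$, $\eta_r$ and the label we recover $x\oplus P_r$ and $y\oplus P_r$. Their symmetric difference is $x\oplus y$. Together with r, this determines $P_r$, and hence x and y.

This proves (i), with $R=\lceil\max(1,\lambda)^2\rceil$ and with neighbours being matchings that differ in at most five edges.

For (ii), complete $z_r$ and $\eta_r$ to perfect matchings by a fixed rule. This adds $|F_r|\le2$ edges in total, which we also record in the label. The weight inequality holds with $R=(18n^2)^2$. Consecutive states differ in at most nine edges, so we take neighbours to be perfect matchings within that distance. ∎

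In case (i), fixing a prefix leaves weight zero or a known multiple of the matching partition function of a subgraph. This function has an FPRAS [13], so (C) holds. After clearing denominators, Theorem 2 proves Theorem 3(c).

In case (ii), fixing a prefix leaves weight zero or a known multiple of the permanent of a nonnegative matrix. Jerrum, Sinclair and Vigoda [17] give an FPRAS for all such permanents. So Theorem 2 applies to the matrices in (ii). It remains to reduce an arbitrary matrix to this case.

### 4.2 Reduction to a positive matrix

Rescaling by estimated minors is also used in [18], and adding auxiliary edges at constant-factor cost is used in [19]. We need a version whose exactness does not depend on the accuracy of the estimates.

Let A be a nonnegative n×n matrix with $\operatorname{per}A>0$. For a set I of rows and a set J of columns of the same size, put

$$\mu_{I,J}=\frac{\operatorname{per}(A\text{ with rows }I\text{ and columns }J\text{ deleted})}{\operatorname{per}A}.$$

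The empty permanent is 1. For singletons write $\mu_{ij}$. The numerator is the total weight of the matchings whose unmatched vertices, or *holes*, are I and J. The next lemma is a standard path-switching argument, as in [17].

**Lemma 9.** *For all indices i, j, k, l, and for $i\in I$ in the second inequality,*

$$A_{kl}\,\mu_{il}\,\mu_{kj}\le2\mu_{ij},\tag{7}$$

$$\mu_{I,J}\le\sum_{j\in J}\mu_{ij}\,\mu_{I\setminus\{i\},J\setminus\{j\}}.\tag{8}$$

*Proof.* Take two matchings, exactly one of which covers row i. Exchange their edges along the alternating path that starts at i. This operation is an involution, and it preserves the product of the two weights.

For (8), apply it to a matching with holes I, J and a perfect matching. The path ends at some column $j\in J$. The new matchings have holes $I\setminus\{i\},J\setminus\{j\}$ and holes i, j respectively. Summing the weights gives (8).

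For (7), note that $A_{kl}\mu_{kl}\le1$. This settles the cases $i=k$ and $j=l$. Otherwise, apply the exchange to a matching with holes i, l and a matching with holes k, j. The path ends at column l or at row k. These two cases give the two terms in

$$\mu_{il}\mu_{kj}\le\mu_{\{i,k\},\{j,l\}}+\mu_{kl}\mu_{ij}.$$

Multiply by $A_{kl}$, and use $A_{kl}\,\mu_{\{i,k\},\{j,l\}}\le\mu_{ij}$ together with $A_{kl}\mu_{kl}\le1$. ∎

**The trial for Theorem 3(a).**

1. Using [17], compute nonnegative rationals $\hat\mu_{ij}$ such that, with probability at least 1/2, $\mu_{ij}\le\hat\mu_{ij}\le2\mu_{ij}$ for all i, j.
2. Put $r_i=\max_j\hat\mu_{ij}$ and then $c_j=\max_i\hat\mu_{ij}/r_i$. Fail if any of these numbers is zero.
3. Put $B_{ij}=r_iA_{ij}c_j$. Fail if some $B_{ij}>8$.
4. Put $C_{ij}=B_{ij}+\varepsilon$, where $\varepsilon=1/(2n^2)$. Multiply B and C by the same common denominator, and let $w_B\le w_C$ be the resulting integer weights of perfect matchings.
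5. Run Theorem 2 for $w_C$. If it returns a ticket $(x,i)$ with $i<w_B(x)$, return x. Otherwise fail.

**Exactness.** Whenever step 3 is passed, the entries of C lie in $[\varepsilon,9]$ before denominators are cleared. So Lemma 8(ii) applies, whether or not the estimates are accurate. Step 5 then returns x with probability proportional to $w_B(x)$.

Scaling rows and columns multiplies the weights of all perfect matchings by the same factor. Thus the trial is exact conditionally on every outcome of step 1, and therefore also unconditionally.

**Success probability.** Suppose the estimates are accurate. Since $\operatorname{per}A>0$, every row and every column of $(\mu_{ij})$ has a positive entry. So step 2 is passed.

The matrix $(\hat\mu_{ij}/(r_ic_j))$ has entries at most 1, and has an entry equal to 1 in every column. It also has such an entry in every row, because $\hat\mu_{ij}=r_i$ forces $c_j=1$.

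The minor ratios of B are $\mu^B_{ij}=\mu_{ij}/(r_ic_j)$. Hence they are all at most 1, and every row and column contains one that is at least 1/2.

Given k and l, choose i and j with $\mu^B_{il}\ge1/2$ and $\mu^B_{kj}\ge1/2$. Applying (7) to B gives $B_{kl}\le8$, so step 3 is passed.

By (8) and induction, $\mu^B_{I,J}\le|I|!$. Expanding the permanent according to the entries that contribute ε gives

$$\frac{\operatorname{per}C}{\operatorname{per}B}
=\sum_{d=0}^n\varepsilon^d\,d!\sum_{|I|=|J|=d}\mu^B_{I,J}
\le\sum_{d=0}^n\varepsilon^d\left(d!\binom nd\right)^2
\le\sum_{d\ge0}(\varepsilon n^2)^d=2.$$

So at least half of the tickets pass the test in step 5. The success probability is at least $\frac12\cdot\frac1{32}\cdot\frac12=\frac1{128}$. This proves (a).

For (b), we use a standard Tutte-type reduction. Let $d(v)$ be the prescribed degrees. For each edge $e=uv$, create two adjacent vertices $e_u$ and $e_v$. Replace each original vertex v by $d(v)$ copies, each adjacent to all the vertices $e_v$. The new graph is bipartite.

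In any perfect matching of the new graph, the edges e for which $e_ue_v$ is unused form a subgraph with the prescribed degrees. Each such subgraph arises from exactly $\prod_vd(v)!$ perfect matchings. So (b) follows from (a). ∎

## 5. Proof of Theorem 4

**The chains.** An instance specifies, for each $a\in[n]$, a secret $s_a\in\{1,\dots,8n^2\}$ and a set $F_a\subseteq[n]$ of closed gates. It is *admissible* if $|F_a|\le n/2$ for every a. The family consists of the admissible instances.

The states are $(a,r,0)$ and $(a,r,s_a)$, for $a,r\in[n]$. The chain makes each of the following moves with probability 1/2.

- *Refresh.* From $(a,r,0)$, resample both a and r uniformly. From $(a,r,s_a)$, resample only r.
- *Cross.* If $r\notin F_a$, move between $(a,r,0)$ and $(a,r,s_a)$. Otherwise stay.

The kernel is symmetric, so the uniform law π is stationary.

Let ν be uniform on the states $(a,r,0)$. From such a state, three refreshes lead to ν, and they occur with probability 1/8. From any other state, a refresh, a successful crossing and a refresh lead to ν. In an admissible instance this has probability at least 1/16. Thus $K^3(x,\cdot)\ge\nu/16$ for all x, and the mixing time is O(1).

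**The oracle.** A *gate query* $(a,r)$ returns "closed" if $r\in F_a$, and returns $s_a$ otherwise. A *test query* $(a,s)$ says whether $s=s_a$.

With O(1) queries one can check that a triple is a state and learn its entire transition law, including the result of each possible move. This gives all the operations listed in the theorem.

To sample perfectly, choose a, r and one of the two layers uniformly. If $s_a$ is needed, query independent random gates $(a,r')$ until one is open. This takes at most two queries on average.

**The lower bound.** Suppose an interruptible sampler has expected cost at most n/8 on every admissible instance. Stop it at cost n/4. The resulting procedure makes at most $T=\lfloor n/4\rfloor$ queries on any instance, admissible or not. On admissible instances it is an exact trial with success probability at least 1/2.

Choose the secrets independently and uniformly, and first let all gates be open. At most T queries are made. So there is an index a such that the probability of making any gate query with first coordinate a is at most $T/n\le1/4$. Fix this a.

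For $0\le k\le n$, let $F_a$ be a uniformly random k-subset of [n], and keep all other gates open. Define

$$P(k)=\Pr\big(\text{the output is }(a,r,s_a)\text{ for some }r\big),\qquad
G(k)=\Pr(\text{the output is not }\bot).$$

Both functions are polynomials in k of degree at most T, by the symmetrization argument of Minsky and Papert. To see this, fix the secrets and the procedure's own randomness. Each possible transcript then requires i specified elements to lie in $F_a$ and j others to lie outside it, with $i+j\le T$. Its probability, written with falling factorials, is

$$\frac{(k)_i\,(n-k)_j}{(n)_{i+j}}.$$

Summing over transcripts and averaging preserves the degree bound.

For $k\le n/2$ the instance is admissible, so exactness gives $P(k)=G(k)/(2n)$. This holds for more than T values of k, so it is a polynomial identity. In particular it holds at $k=n$.

The runs for $k=0$ and $k=n$ agree until a gate with first coordinate a is queried. Hence $G(n)\ge G(0)-1/4\ge1/4$, and so

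$$P(n)\ge\frac1{8n}.$$

When $k=n$, however, gate queries reveal nothing about $s_a$. The procedure can guess it only through at most T test queries and its final output. Therefore

$$P(n)\le\frac{T+1}{8n^2}\le\frac1{16n}.$$

This contradiction proves the theorem. ∎

In this family, the number of states whose name has a given prefix depends on at most one secret. It can therefore be computed with j queries and error probability at most $2^{-j}$. Thus (C) holds relative to the oracle, and no black-box argument can remove hypothesis (P) from Theorem 2.

## References

1. J. A. Fill, An interruptible algorithm for perfect sampling via Markov chains, *Ann. Appl. Probab.* 8 (1998).
2. J. A. Fill, M. Machida, D. J. Murdoch, J. S. Rosenthal, Extension of Fill's perfect rejection sampling algorithm to general chains, *Random Structures Algorithms* 17 (2000); arXiv:math/0105252.
3. M. Huber, Perfect sampling using bounding chains, *Ann. Appl. Probab.* 14 (2004).
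4. T. Ding, H. Liu, Y. Yin, C. Zhou, Tight bounds for sampling q-colorings via coupling from the past, arXiv:2511.04982.
5. J. A. Fill, M. Huber, The randomness recycler: a new technique for perfect sampling, FOCS 2000.
6. W. Feng, H. Guo, Y. Yin, Perfect sampling from spatial mixing, *Random Structures Algorithms* 61 (2022).
7. M. Jerrum, L. Valiant, V. Vazirani, Random generation of combinatorial structures from a uniform distribution, *Theoret. Comput. Sci.* 43 (1986).
8. X. Chen, W. Feng, H. Guo, X. Zhang, Z. Zou, Deterministic counting from coupling independence, FOCS 2025.
9. Y. Yin, X. Zhang, Deterministic approximate counting beyond bounded degree, arXiv:2611.41741.
10. S. Kudria, J. Luo, M. Majid, Subexponential approximation of the permanent in deterministic polynomial time, arXiv:2609.10516.
11. M. Huber, Exact sampling from perfect matchings of dense nearly regular bipartite graphs, arXiv:math/0310059.
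12. A. Göbel, J. Liu, P. Manurangsi, M. Pappik, Perfect sampling from rapidly mixing Markov chains, arXiv:2410.00882.
13. M. Jerrum, A. Sinclair, Approximating the permanent, *SIAM J. Comput.* 18 (1989).
14. K. Crank, J. A. Fill, Interruptible exact sampling in the passive case, arXiv:math/0202136.
15. E. Vigoda, Improved bounds for sampling colorings, *J. Math. Phys.* 41 (2000).
16. R. Bubley, M. Dyer, Path coupling: a technique for proving rapid mixing in Markov chains, FOCS 1997.
17. M. Jerrum, A. Sinclair, E. Vigoda, A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries, *J. ACM* 51 (2004).
18. X. Chen, H. Guo, E. Vigoda, X. Yang, An Õ(n³)-time FPRAS for the permanent, arXiv:2609.20717.
19. OpenAI, A fully polynomial randomized approximation scheme for perfect matchings in general graphs, preprint, 2026. See also C. Liu, B. Meng, A simplified proof of the FPRAS for counting perfect matchings, arXiv:2610.26803.
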